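\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\newcommand{\Enum}{\mathsf{Enum}}

\title{A Short Proof of the Single-Exponential Bound for\\ Enumerating Secluded $\mathcal{F}$-Free Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set is $k$-secluded if it has at most $k$ neighbors. Jansen, de Kroon, and W\l{}odarczyk extended the bound on important separators to secluded sets that exclude a finite family $\ff$ of induced subgraphs. They showed that only $2^{\Oh_\ff(k)}$ connected $\ff$-free $k$-secluded sets that contain $S$ and avoid $T$ are seclusion-maximal, and that these can be listed in single-exponential time and polynomial space.

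We give a short, self-contained proof of their theorem for all finite $\ff$, including families with disconnected members. Our algorithm examines an arbitrary undecided neighbor of the current set. Either this vertex lies in every remaining solution, or it starts a short sequence of vertices for which guessing the first one outside the solution makes immediate progress. The analysis consists of two claims. For forbidden graphs of order at most $\ell$ it gives the bound $\Oh_\ff((\ell+2)^{2k})$, and for $\ff=\emptyset$ it gives the classical $4^k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many parameterized algorithms for cut problems rely on the fact that few small separators are extremal. A graph has at most $4^k$ \emph{important} $(S,T)$-separators of size at most $k$, that is, separators that cannot be moved away from $S$ without growing. The notion is due to Marx~\cite{Marx06}, and the bound goes back to Chen, Liu, and Lu~\cite{CLL09}; see also~\cite[\S 8]{Book}. Jansen, de Kroon, and W\l{}odarczyk~\cite{JKW} discovered that a single-exponential bound survives when the side of $S$ must also be \emph{$\ff$-free}: it may have no induced subgraph isomorphic to a member of a fixed finite family $\ff$. Their result concerns the following sets.

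\begin{definition}\label{def:solution}
Let $G$ be an undirected graph, let $S,T\subseteq V(G)$ be disjoint with $S\neq\emptyset$, and let $k\ge0$ be an integer. A set $C$ is \emph{feasible} if $S\subseteq C\subseteq V(G)\sm T$ and $G[C]$ is connected and $\ff$-free. A feasible set $C$ is \emph{seclusion-maximal} if no feasible $C'\supsetneq C$ has $|N(C')|\le|N(C)|$. A \emph{solution} is a seclusion-maximal feasible set that is \emph{$k$-secluded}, meaning $|N(C)|\le k$.
\end{definition}

By enumerating solutions, they obtained single-exponential algorithms for \textsc{Connected $k$-secluded $\ff$-free subgraph} and for deletion to scattered graph classes, improving on~\cite{GHLM20} and~\cite{JKMR23}. Important separators have also been generalized to balanced subgraphs of biased graphs~\cite{DJOOW} and, recently, to source sides with a hereditary CMSO-definable property~\cite{BJORS}. The latter work covers many more properties, but its theorems do not assert a single-exponential bound. To our knowledge, the argument in~\cite{JKW} is the only earlier proof of that bound for $\ff$-free subgraphs.

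\paragraph*{Our contribution}
We give a simpler proof of the main theorem of~\cite{JKW}, with an explicit bound. Let $\ell=||\ff||$ be the largest order of a graph in $\ff$, with $\ell=0$ if $\ff=\emptyset$. A \emph{pattern} is an induced subgraph of a member of $\ff$, possibly without vertices, taken up to isomorphism. Let $t\le|\ff|\cdot2^\ell$ be the number of patterns.

\begin{theorem}\label{thm:main}
For every finite family $\ff$, an instance $(G,S,T,k)$ on $n$ vertices has at most
\[(\ell+2)^{2k+t}=2^{\Oh_\ff(k)}\]
solutions. A list of at most this many sets, including all solutions, can be output in time $2^{\Oh_\ff(k)}\cdot n^{\ell+\Oh(1)}$ using polynomial working space.
\end{theorem}

The only outside fact we use is that minimum vertex cuts can be found in polynomial time.

\paragraph*{Techniques}
We maintain a set $A$ of vertices declared to be in the solution $C$ and a set $B$ of vertices declared to be outside it. As in the algorithm of Chen, Liu, and Lu~\cite{CLL09}, we pick an undecided neighbor $v$ of $A$, and branch on $v$ if adding it to $A$ raises the size of a minimum cut between $A$ and $B$. Otherwise, let $R$ be the \emph{smallest} source side of a minimum cut that has $v$ on its source side. The set $R$ has two useful properties. Adding all of $R$ to $C$ does not increase $|N(C)|$, and once $v$ is accepted, rejecting any vertex of $R$ raises the minimum cut.

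Suppose first that $\ff=\{K_3\}$. If no triangle of $G-B$ meets $R$, then $C\cup R$ is triangle-free, so maximality forces $v\in C$. If some triangle does meet $R$, we list $v$ and then the triangle, beginning with a vertex in $R$, and guess the first listed vertex outside $C$. This vertex either raises the minimum cut or is a newly identified neighbor of $C$. Each of these events happens at most $k$ times.

For general $\ff$, the role of the triangle is played by any pattern that does not yet occur in $A$ and has \emph{all its components meeting $R\cup N(A)$}. This condition is our main new ingredient. The same branching works on such a pattern, whether or not it is connected. There is one more outcome, that the whole pattern lies in $C$, and it happens at most $t$ times. If there is no such pattern, then one substitution turns any forbidden subgraph of $G[C\cup R]$ into a forbidden subgraph of $G[C]$.

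Several ideas are taken from~\cite{JKW}: growing the excluded set to raise the cut, enlarging a solution by submodularity, counting the pieces of forbidden graphs already collected, and replacing components of a forbidden subgraph by a copy in the collected set. The proof there uses three branching rules, two kinds of so-called tight enrichments, and both closest and farthest separators. It needs a case analysis of an extremal embedding, a separate argument that the farthest separator is non-empty, and an analysis of pairs of consecutive calls, since one branch may make no progress. Our proof has one form of branching, in which every branch makes progress, and needs none of these three arguments. It uses no farthest separators and never changes the graph or the budget.

\paragraph*{Organization}
Section~\ref{sec:prelims} fixes notation and proves one standard lemma on minimum cuts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:enum}. Section~\ref{sec:applications} records two by-products, and Section~\ref{sec:conclusion} ends with a question.

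\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs and separators}
Throughout, $G$ is a finite simple undirected graph with vertex set $V$. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. We abbreviate $X\cup\{v\}$ to $X+v$.

A \emph{state} is a pair $(A,B)$ of disjoint vertex sets. A set $X$ \emph{fits} the state if $A\subseteq X\subseteq V\sm B$. Define
\[\lambda(A,B)=\min\{|N(X)| : X\text{ fits }(A,B)\}.\]
This is the minimum size of a set $P\subseteq V\sm A$ meeting all paths from $A$ to $B$. Indeed, if $X$ fits, then $N(X)$ is such a set. Conversely, the vertices reachable from $A$ in $G-P$ form a fitting set whose neighbors lie in $P$. Hence $\lambda(A,B)$ can be computed in polynomial time by maximum flow~\cite{FF56}.

\paragraph*{Closest separators and submodularity}
For $X,Y\subseteq V$ we have $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$. Since $|N(X)|=|N[X]|-|X|$, this gives the familiar inequality
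\begin{equation}\label{eq:submod}
|N(X\cap Y)|+|N(X\cup Y)|\le|N(X)|+|N(Y)|.
\end{equation}

\begin{lemma}\label{lem:closest}
Given a state $(A,B)$, one can compute in polynomial time a fitting set $R$ with $|N(R)|=\lambda(A,B)$ such that $\lambda(A,B+u)>\lambda(A,B)$ for all $u\in R\sm A$.
\end{lemma}
\begin{proof}
Call a fitting set optimal if it has exactly $\lambda(A,B)$ neighbors. The union and intersection of two optimal sets both fit, so both are optimal by~\eqref{eq:submod}. Thus the intersection $R$ of all optimal sets is optimal. A vertex $u\notin A\cup B$ lies in $R$ exactly when no optimal set avoids it, that is, when $\lambda(A,B+u)>\lambda(A,B)$. Testing this for every $u$ computes $R$.
\end{proof}

\section{The enumeration algorithm}\label{sec:enum}

The algorithm always branches by guessing the first vertex of a sequence that is missing from the solution.

\begin{definition}\label{def:branch}
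Let $(A,B)$ be a state, let $q_1,\dots,q_r$ be distinct vertices outside $A\cup B$, and put $A_i=A\cup\{q_1,\dots,q_i\}$ for $0\le i\le r$. To \emph{branch on} $(q_1,\dots,q_r)$ is to recurse on the $r+1$ states
\[(A_0,B+q_1),\quad(A_1,B+q_2),\quad\dots,\quad(A_{r-1},B+q_r),\quad(A_r,B).\]
\end{definition}

Every set that fits $(A,B)$ fits exactly one of these states. The sequences will come from the following sets. We say that a pattern \emph{occurs in} $A$ if it is isomorphic to an induced subgraph of $G[A]$.

\begin{definition}\label{def:witness}
A \emph{witness} for a state $(A,B)$ and a set $R$ is a set $W\subseteq V\sm B$ such that $G[W]$ is a pattern that does not occur in $A$, and every component of $G[W]$ meets $R\cup N(A)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We call $\Enum(S,T)$, where $\Enum(A,B)$ is the following procedure.
\begin{enumerate}
\item\label{step:stop} If $\lambda(A,B)>k$, stop.
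\item\label{step:output} If $N(A)\subseteq B$, output $A$ and stop. Otherwise pick any $v\in N(A)\sm B$.
\item\label{step:cut} If $\lambda(A+v,B)>\lambda(A,B)$, branch on $(v)$ and stop.
\item Apply Lemma~\ref{lem:closest} to $(A+v,B)$ to obtain a set $R$.

\emph{Here $A+v\subseteq R\subseteq V\sm B$ and $|N(R)|=\lambda(A+v,B)=\lambda(A,B)$.}
\begin{enumerate}
\item\label{step:witness} If there is a witness $W$ for $(A,B)$ and $R$, order it by searching each component of $G[W]$ breadth-first from a vertex of $R\cup N(A)$. Branch on the sequence formed by $q_1=v$ followed by the vertices of $W\sm(A+v)$ in this order.

\emph{By the choice of order, each $q_i$ lies in $R$ or in $N(A_{i-1})$.}
\item\label{step:forced} If there is no witness, call $\Enum(A+v,B)$.
\end{enumerate}
\end{enumerate}
Every recursive call has $v$ added to $A\cup B$, so the recursion depth is at most $n$. We first justify Step~\ref{step:forced}.

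\begin{claim}\label{claim:forced}
In Step~\ref{step:forced}, every solution $C$ that fits $(A,B)$ contains $v$.
\end{claim}
\begin{claimproof}
Both $C\cap R$ and $C\cup R$ fit $(A,B)$. In particular $|N(C\cap R)|\ge\lambda(A,B)=|N(R)|$, so~\eqref{eq:submod} gives $|N(C\cup R)|\le|N(C)|$.

Suppose that some $Y\subseteq C\cup R$ induces a copy of $F\in\ff$. Let $W$ be the union of the components of $G[Y]$ that meet $R\cup N(A)$. As $W$ is not a witness, there is a set $W'\subseteq A$ with $G[W']\cong G[W]$. The remainder $Y\sm W$ avoids $R$, so it lies in $C$. It also avoids $N[A]\subseteq R\cup N(A)$, so it is disjoint from $W'$ and has no edge to $W'$. Hence $W'\cup(Y\sm W)$ induces a copy of $F$ in $G[C]$, a contradiction.

Thus $G[C\cup R]$ is $\ff$-free, and the vertex set $C'$ of its component containing $C$ is feasible. Since $N(C')\subseteq N(C\cup R)$, we have $|N(C')|\le|N(C)|$, and seclusion-maximality gives $C'=C$. Finally $v\in C'$, because $v$ lies in $R$ and has a neighbor in $A\subseteq C$.
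\end{claimproof}

Consequently, if a solution $C$ fits the state of a call that recurses, then it fits the state of one of its children. It therefore fits the state $(A,B)$ of a call that ends in Step~\ref{step:stop} or~\ref{step:output}. Since $\lambda(A,B)\le|N(C)|\le k$, this call ends in Step~\ref{step:output}. The connected set $C$ contains $A\ne\emptyset$ and avoids $N(A)\subseteq B$, so $C=A$. Hence every solution is output.

To bound the number of calls, let $p(A)$ be the number of patterns that occur in $A$, and set
\[\mu(A,B)=\lambda(A,B)+|N(A)\cap B|+p(A).\]
None of the three summands decreases when $A$ and $B$ grow and stay disjoint. Every fitting set has all of $N(A)\cap B$ among its neighbors, so the second summand is at most the first. Thus $0\le\mu(A,B)\le2k+t$ in every call that passes Step~\ref{step:stop}.

\begin{claim}\label{claim:progress}
Every state created in Step~\ref{step:cut} or~\ref{step:witness} has measure greater than $\mu(A,B)$.
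\end{claim}
\begin{claimproof}
It suffices to find one summand that increases. For the last state $(A_r,B)$, the first summand increases in Step~\ref{step:cut}, and the third increases in Step~\ref{step:witness} because $W\subseteq A_r$.

Now consider $(A_{i-1},B+q_i)$. If $q_i\in N(A_{i-1})$, as is the case for $q_1=v$, then $q_i$ is newly counted by the second summand. Otherwise we are in Step~\ref{step:witness} with $i\ge2$ and $q_i\in R\sm(A+v)$. Then Lemma~\ref{lem:closest} gives $\lambda(A_{i-1},B+q_i)\ge\lambda(A+v,B+q_i)>\lambda(A+v,B)=\lambda(A,B)$.
\end{claimproof}

Consider the tree of calls that pass Step~\ref{step:stop}. A witness has at most $\ell$ vertices, so a call has at most $\ell+2$ children. By Claim~\ref{claim:progress}, at most $2k+t$ calls on any root-to-leaf path have more than one child. The tree thus has at most $(\ell+2)^{2k+t}$ leaves. Only leaves produce output, one set each, which proves the bound on the list and on the number of solutions.

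As the depth is at most $n$, there are $2^{\Oh_\ff(k)}\cdot n$ calls in total, including those that end in Step~\ref{step:stop}. In each call, one pass over the vertex sets of size at most $\ell$ determines the patterns occurring in $A$, and a second pass finds a witness if there is one. This takes time $\Oh_\ff(n^{\ell+\Oh(1)})$, and the remaining work takes time $n^{\Oh(1)}$. A depth-first execution uses polynomial space.
\end{proof}

\section{Applications}\label{sec:applications}

The two algorithmic applications in~\cite{JKW} use the enumeration theorem as a black box, so they carry over unchanged. We add two by-products. First, the superfluous sets can be removed from the list without storing it.

\begin{corollary}
One can output exactly the solutions, each once, in time $2^{\Oh_\ff(k)}\cdot n^{\ell+\Oh(1)}$ and polynomial space.
\end{corollary}
\begin{proof}
An output set fits every state on its path from the root, and no set fits two sibling states, so no set is output twice. Discard the outputs that are not feasible and $k$-secluded. If a remaining set $C$ is not seclusion-maximal, then an inclusion-maximal feasible $C'\supsetneq C$ with $|N(C')|\le|N(C)|$ is a solution, and so appears in the list. We can therefore test $C$ by running the enumeration again and looking for a feasible proper superset with at most $|N(C)|$ neighbors.
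\end{proof}

Second, the argument applies to an arbitrary list of connected forbidden vertex sets. A bound of $(\ell+2)^{\Oh(k)}$ for this setting was anticipated in the conclusion of~\cite{JKW}.

\begin{theorem}
Let $\ell,m\ge1$, and let $U_1,\dots,U_m$ be connected vertex sets of size at most $\ell$. In Definition~\ref{def:solution}, replace $\ff$-freeness by the requirement that no $U_j$ is a subset of $C$. Then a list of at most $(\ell+1)^{2k}$ sets including all solutions can be output in time $(\ell+1)^{2k}\cdot m\cdot n^{\Oh(1)}$ and polynomial space.
\end{theorem}
\begin{proof}
Run $\Enum$, taking as witnesses the sets $U_j$ that avoid $B$ and meet $R$. In Step~\ref{step:witness}, omit the last state $(A_r,B)$, which no feasible set fits. Claim~\ref{claim:forced} remains true: a set $U_j\subseteq C\cup R$ that is not a witness avoids $R$, and so would lie in $C$. Claim~\ref{claim:progress} now holds for the measure $\lambda(A,B)+|N(A)\cap B|$, since $p$ was needed only for the omitted state. This measure is at most $2k$ after Step~\ref{step:stop}, and each call has at most $\ell+1$ children. A witness is found by scanning the $m$ sets.
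\end{proof}

\section{Conclusion}\label{sec:conclusion}

The vertex-by-vertex argument behind the bound on important separators extends to $\ff$-free subgraphs after adding one test: before accepting a vertex for free, look for a witness at the closest minimum cut beyond it.

Our analysis leaves the best base of the exponent undetermined. For $\ff=\{K_\ell\}$ with $\ell\ge3$, take $k$ disjoint copies of $K_\ell$ and join each of their vertices to a new vertex $s$ by its own path of length two. For $S=\{s\}$ and $T=\emptyset$, omitting one vertex from each clique gives a solution, so there are at least $\ell^k$ solutions. Can the upper bound $\Oh_\ff((\ell+2)^{2k})$ be lowered to $\Oh_\ff((c\ell)^k)$ for an absolute constant $c$ and all $\ell\ge1$?

\end{document}
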